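\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\fj}{\mathfrak j}

\begin{document}
\title{On the lengths of Vogel-Levine localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all ordinals which occur as lengths of the lower central
series of Vogel-Levine localizations of finitely presented groups. For
transfinitely nilpotent localizations they are the nonzero recursive
ordinals. For the other localizations they are the infinite ordinals up
to and including the Church-Kleene ordinal.
\end{abstract}
\maketitle

\section{Introduction}
The algebraic closure of groups was introduced by J. P. Levine
\cite{Levine89}, \cite{Levine90} for the study of link concordance. Its
transfinite lower central series is the source of the transfinite Milnor
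invariants of J. C. Cha and K. Orr \cite{CO24}. In this paper we find
out how long that series can be.

Let $\Omega$ be the class of homomorphisms between finitely presented
groups which are bijective on $H_1(-,\Z)$ and surjective on $H_2(-,\Z)$.
A group $\Lambda$ is {\it local} if
$\mathrm{Hom}(H,\Lambda)\to\mathrm{Hom}(G,\Lambda)$ is a bijection for
every $G\to H$ in $\Omega$. The initial homomorphism $G\to L(G)$ from $G$
to a local group is the {\it Vogel-Levine localization} of $G$. We need
three known properties of local groups.

(i) A group is local if and only if every finite system
$x_i=w_i(x_1,\dots,x_n)$, $1\le i\le n$, with coefficients in the group,
such that each $x_j$ has exponent sum zero in each $w_i$, has a unique
solution in it \cite{Cha}.

(ii) Let $Q$ be local, and let $M$ be a $\Z[Q]$-module such that, for all
$n$, every $n\times n$ matrix over $\Z[Q]$ with invertible augmentation
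acts bijectively on $M^n$. Then every extension with kernel $M$ and
quotient $Q$ is local \cite{CO12}. In particular, nilpotent groups are
local.

(iii) Let $H$ be a subgroup of a local group and $K$ the normal closure
in $H$ of a finite set. If $K=[K,H]$, then $K=1$ (cf.\ \cite{Levine89}).
Indeed, the finite set solves a system as in (i) which also has the
trivial solution.

Put $\gamma_1(G)=G$, $\gamma_{\alpha+1}(G)=[\gamma_\alpha(G),G]$, and take
intersections at limit ordinals. The {\it length} of $G$ is the least
$\alpha\geq1$ with $\gamma_\alpha(G)=\gamma_{\alpha+1}(G)$. We denote this
last term by $\gamma_\infty(G)$, and call $G$ {\it transfinitely
nilpotent} if $\gamma_\infty(G)=1$.

Levine asked whether $L(G)$ is transfinitely nilpotent for every finitely
generated $G$ (\cite{Levine90}, Problem 6(b)). R. Mikhailov \cite{Mikh}
gave a finitely presented counterexample. Its localization has length
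$\omega$, and $\gamma_\infty$ is the quasi-cyclic group $C_{2^\infty}$.
Later Cha and Orr \cite{CO24} found a torus bundle group whose
localization is transfinitely nilpotent of length $\omega+1$. We do not
know of a longer localization of a finitely presented group in the
literature. For the lengths of Bousfield's $H\Z$-localization, which is a
different functor, see \cite{IM}.

An ordinal is {\it recursive} if it is the type of a recursive
well-ordering. The least non-recursive ordinal is the Church-Kleene
ordinal $\CK$. Our main result gives the full list of
lengths.\footnote{The theorems also hold for Levine's original closure,
in which only normally surjective maps are inverted. Local groups are
closed in his sense, the maps in Lemma \ref{tel} are normally surjective,
and closed groups satisfy (iii) and are defined by a recursive family of
systems as in (i) \cite{Levine89}.}

\begin{theorem}\label{main}
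Let $\alpha\geq1$ be an ordinal.
\begin{itemize}
\item[(a)] There is a finitely presented group $G$ such that $L(G)$ has
length $\alpha$ and is not transfinitely nilpotent if and only if
$\omega\le\alpha\le\CK$.
\item[(b)] There is a finitely presented group $G$ such that $L(G)$ has
length $\alpha$ and is transfinitely nilpotent if and only if
$\alpha<\CK$.
\item[(c)] For finitely generated groups, the two lists consist of all
infinite countable ordinals and of all countable ordinals $\geq1$,
respectively.
\end{itemize}
For infinite $\alpha$, the group $L(G)$ can be taken solvable of derived
length at most $3$.
\end{theorem}

The examples come from a realization theorem. For an abelian group $V$
put $2^0V=V$, $2^{\beta+1}V=2(2^\beta V)$, with intersections at limits.

\begin{theorem}\label{real}
Let $A$ be a recursively presented abelian $2$-group. There is a finitely
presented group $G$, computable from a presentation of $A$, such that
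$L(G)$ is solvable of derived length at most $3$, the group
$V=\gamma_\omega(L(G))$ is the direct sum of $\bigoplus_{\mathbb N}A$ and
a free $\Z_{(2)}$-module, and $\gamma_{\omega+\beta}(L(G))=2^\beta V$ for
all $\beta$.
\end{theorem}

The construction has two further consequences.

\begin{theorem}\label{more}
{\rm(a)} The set of finite presentations of groups $G$ with transfinitely
nilpotent $L(G)$ is $\Pi^1_1$-complete.

{\rm(b)} There is a finitely presented group $G$ such that
$\gamma_\infty(L(G))$ contains a non-abelian free group.
\end{theorem}

We do not decide whether the localization of a free group is
transfinitely nilpotent. For $3$-manifold groups we obtain only the upper
bounds of Theorem \ref{main}.

Throughout, $[x,y]=x^{-1}y^{-1}xy$ and $x^y=y^{-1}xy$. We write
$O=\Z_{(2)}$, and $\Z_p$ for the $p$-adic integers.

\section{Proof of theorem \ref{real}}
Our localizations are groups of triangular $4\times4$ matrices, modelled
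on the group of H. Abels \cite{Abels}. The idea of running a register
machine inside a solvable group is due to O. Kharlampovich \cite{Kh} (see
also \cite{KMS}), and the coding of registers by divisibility is due to
M. Minsky \cite{Minsky} and J. H. Conway \cite{Conway}. The difficulty
here is that localization adjoins infinite sums of configurations of the
machine, and we must show that they do not change the length.

We proceed in five steps:
\begin{enumerate}
\item Two lemmas which reduce infinite families of relations in a local
group to finite ones.
\item Construction of a local group $\Gamma$ with
$\gamma_{\omega+\beta}(\Gamma)=2^\beta V$, where $V$ is a quotient of a
module of rational functions by finitely many substitution rules.
\item Proof that $\Gamma=L(G)$ for a finitely presented $G$.
\item A decomposition of the module of rational functions, which makes it
possible to compute $V$.
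\item The choice of rules for a given group $A$.
\end{enumerate}

\vspace{.5cm}\noindent{\bf Step 1.} Let $B$ be the localization of
$\Z[y]$ at the maximal ideal $(2,y-1)$. Put $z=1-y+y^2$ and
$$
U=\langle 3,y,z\rangle\subset B^\times,\qquad
B_0=\Z[1/3,y^{\pm1},z^{-1}].
$$
Thus $U\simeq\Z^3$, and $B_0$ is the image of $\Z[U]$ in $B$. Let $S$ be
the set of $s\in\Z[y]$ with $s(1)$ odd, so that
$B=\bigcup_{s\in S}s^{-1}B_0$. Since $2=3-1$, every $s\in S$ is the image
of an element of $\Z[U]$ with augmentation $1$. The first lemma combines
Baumslag's method of obtaining finite presentations \cite{Baum} with a
telescope of the kind used in \cite{Mikh}.

\begin{lemma}\label{tel}
The group $B_0^n\rtimes U$ is finitely presented. For $s\in S$, the
element $s\otimes s$ acts invertibly on the coinvariants
$(B_0\otimes_\Z B_0)_U$ of the diagonal action. Every homomorphism from
$B_0^n\rtimes U$ to a local group extends uniquely to $B^n\rtimes U$.
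\end{lemma}

\begin{proof}
By the criterion of Bieri and Strebel \cite{BS}, the group is finitely
presented if, for each nonzero homomorphism $v:U\to\mathbb R$, some
element of $\Z[U]$ supported in $\{v>0\}$ or in $\{v<0\}$ acts on $B_0$
as the identity. If $v(3)\ne0$, take three times the group element
$3^{-1}$. Otherwise $(v(y),v(z))\ne(0,0)$. Then one of the numbers
$v(z),0,v(y),2v(y)$ is strictly smaller than the other three, or strictly
larger. Divide the relation $z-1+y-y^2=0$ by the corresponding term.

The coinvariants form the ring
$(B_0\otimes B_0)/(u\otimes u-1:u\in U)$. In a residue field of this ring
$9=1$, so the characteristic is $2$. If $y_1,y_2,z_1,z_2$ are the images
of the two copies of $y$ and $z$, then $y_2=y_1^{-1}$ and
$1=z_1z_2=z_1^2y_1^{-2}$. Hence $z_1=y_1$, which forces $y_1=y_2=1$. So
$s\otimes s$ equals $1$ in every residue field, and is a unit.

Consider the endomorphism $(m,u)\mapsto(sm,u)$ of $B_0^n\rtimes U$. It
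induces the identity on $H_*(U)$ and on $H_*(U;B_0^n)$, because $U$ is
abelian and $s$ comes from an element with augmentation $1$. It is
surjective on $(\wedge^2B_0^n)_U$ by the previous paragraph. By the
Lyndon-Hochschild-Serre spectral sequence it lies in $\Omega$.
Equivalently, the inclusion $B_0^n\rtimes U\to s^{-1}B_0^n\rtimes U$ lies
in $\Omega$. Now take the union over $s$.
\end{proof}

Given a homomorphism $U\to\Lambda$, we let $U$ act on $\Lambda$ by
$g\mapsto ugu^{-1}$.

\begin{lemma}\label{comm}
There is a finite set $\Sigma\subset B_0\times B_0$ with the following
property. Let $U\to\Lambda$ be a homomorphism to a local group. Let
$X,Y:B\to\Lambda$ and $Z:B\otimes_\Z B\to\Lambda$ be $U$-equivariant
homomorphisms such that the image of $Z$ commutes with the images of $X$
and $Y$. If
$$
[X(m),Y(m')]=Z(m\otimes m')
$$
for $(m,m')\in\Sigma$, then the same holds for all $m,m'\in B$.
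\end{lemma}

\begin{proof}
By Lemma \ref{tel}, the kernel of
$(B_0*B_0)\rtimes U\to B_0^2\rtimes U$ is normally generated by the
commutators of a finite set $\Sigma$ of pairs. Mapping $B_0*B_0$ to the
Heisenberg group with entries $B_0$, $B_0$, $B_0\otimes B_0$, we see that
the tensors $m\otimes m'$, $(m,m')\in\Sigma$, generate the $U$-module
$B_0\otimes B_0$.

Put $d(m,m')=[X(m),Y(m')]Z(m\otimes m')^{-1}$. Fix $s\in S$, put
$M=s^{-1}B_0$, and let $H$ be generated by $X(M)$, $Y(M)$,
$Z(M\otimes M)$ and the image of $U$. In any quotient of $H$ in which the
commutators $[X(m),Y(m')]$, $m,m'\in M$, commute with $X(M)$ and $Y(M)$,
the map $d$ is biadditive. There it defines an equivariant homomorphism
on $M\otimes M$.

We claim that if $d$ is trivial on $s^{-1}\Sigma$ in a quotient of $H$,
then it is trivial on $M\times M$ in that quotient. Indeed, by the choice
of $\Sigma$, all the above commutators then lie in the normal subgroup
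$Z(M\otimes M)$. So $d$ is an equivariant homomorphism on $M\otimes M$,
and it kills a set of module generators. For $s=1$ the claim shows that
$d=1$ on $B_0\times B_0$.

For general $s$, let $K$ be the normal closure of $d(s^{-1}\Sigma)$ in
$H$. By the claim, $d(M\times M)\subset K$. Hence $d$ induces a
surjective homomorphism $(M\otimes M)_U\to K/[K,H]$. It is trivial on the
image of $(B_0\otimes B_0)_U$, which is all of $(M\otimes M)_U$ by Lemma
\ref{tel}. Thus $K=[K,H]$, and $K=1$ by (iii).
\end{proof}

The lemma extends to $X$ and $Y$ defined on $B^n$ and $B^{n'}$. One
applies it to each pair of summands and expands the commutators.

\vspace{.5cm}\noindent{\bf Step 2.} Call $Q\in O[x]$ {\it admissible} if
its leading and constant coefficients are units. With $P\in O[x]$ and $Q$
admissible, put
$$
C=\{P/Q:\deg P\le\deg Q\},\qquad R=\{P/Q:\deg P<\deg Q\}.
$$
Then $C$ is a ring and $R=(1+x)^{-1}C$. An element of $C$ is a unit if
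and only if its values at $0$ and $\infty$ are units of $O$. For
$0\le i<n$ define $\sigma_{n,i}:R\to R$ by $\sigma_{n,i}(h)=x^ih(x^n)$.
An admissible $Q$ divides $\prod_{\zeta^n=1}Q(\zeta x)$, which is an
admissible polynomial in $x^n$. Sorting the monomials of the numerator by
their exponents modulo $n$, we get
\begin{equation}\label{res}
R=\bigoplus_{i=0}^{n-1}\sigma_{n,i}(R).
\end{equation}

Put $\xi=x/(1+x^2)$, and embed $B$ in $C$ by $y\mapsto1+\xi$. For
$g\in C$ and $a\geq1$ write $g^{(a)}=g(x^a)$.

\begin{lemma}\label{free}
Let $g\in B$ act by multiplication by $g^{(a)}$. Then $R$ and $C$ are
free $B$-modules of rank $2a$.
\end{lemma}

\begin{proof}
By (\ref{res}) and $C=(1+x)R$, it suffices to treat $R$ with $a=1$. Let
$P/Q\in R$. Multiplying by the reciprocal polynomial of $Q$, we may
assume that $Q$ is palindromic of degree $2n$. Then $Q/(1+x^2)^n$ is a
polynomial in $\xi$ with unit constant term, hence a unit of $B$. Write
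$P=(c_0+c_1x)(1+x^2)^{n-1}+xP_1$ with $\deg P_1<2n-2$. Then
$$
\frac P{(1+x^2)^n}=\frac{c_0+c_1x}{1+x^2}+\xi\frac{P_1}{(1+x^2)^{n-1}}.
$$
By induction, $1/(1+x^2)$ and $x/(1+x^2)$ generate $R$. They are
independent because $x\notin\mathbb Q(\xi)$.
\end{proof}

Let $\fj=2C+\xi C$. Evaluation at $0$ and $\infty$ gives
$C/\fj=\mathbb F_2\times\mathbb F_2$. So the additive group and the unit
group of $C/\fj^n$ are finite $2$-groups. Taylor expansion at $0$ shows
that $\bigcap_n\fj^n=0$. Note also that $\xi^{(a)}/\xi^a$ is a unit of
$C$.

A {\it system of rules} consists of an integer $m\geq1$ and finitely many
expressions
\begin{equation}\label{rule}
\mathbf c_j\,\sigma_{n_j,i_j}(h)=\mathbf c'_j\,\sigma_{n'_j,i'_j}(h),
\qquad \mathbf c_j,\mathbf c'_j\in\Z^m.
\end{equation}
Its {\it module} $V$ is the quotient of the $O$-module $W=R^m$ by the
relations (\ref{rule}) for all $h\in R$. The system is {\it dense} if
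$\fj^nW\to V$ is onto for every $n$. Fix a dense system. We may assume
that it contains the trivial rules $\mathbf e_sh=\mathbf e_sh$, where
$\mathbf e_1,\dots,\mathbf e_m$ is the standard basis of $\Z^m$.

Let $k$ be a common multiple of all $n_j,n_j'$, and put $a_j=k/n_j$,
$b_j=k/n_j'$. Let $E=\bigoplus_jE_j$, where each $E_j$ is a copy of $R$.
Make $W$ and $E$ into $C$-bimodules by
$$
g\cdot w\cdot g'=(gg')^{(k)}w,\qquad
g\cdot e\cdot g'=g^{(a_j)}g'^{(b_j)}e\quad(e\in E_j).
$$
Products without a dot, such as $\fj^nW$, keep their usual meaning.
Define $\lambda,\rho:E\to W$ on $E_j$ as the left and the right side of
(\ref{rule}). Then $\lambda$ is left $C$-linear, $\rho$ is right
$C$-linear, and $V=W/(\lambda-\rho)E$. The trivial rules give a
subbimodule $W\subset E$ on which $\lambda=\rho=\mathrm{id}$.

Consider the ring of matrices
$$
(M_{ij})=\begin{pmatrix}
O&C&W&V\\ 0&C&E&W\\ 0&0&C&C\\ 0&0&0&O
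\end{pmatrix}.
$$
The diagonal entries act through the above module structures. Writing
$\overline w$ for the class of $w$ in $V$, the other products are
\begin{align*}
M_{12}\times M_{23}&\ni(r,e)\mapsto\rho(r\cdot e),&
M_{12}\times M_{24}&\ni(r,w)\mapsto\overline{r\cdot w},\\
M_{23}\times M_{34}&\ni(e,r')\mapsto\lambda(e\cdot r'),&
M_{13}\times M_{34}&\ni(w,r')\mapsto\overline{w\cdot r'}.
\end{align*}
Multiplication is associative, because $\rho(r\cdot e\cdot r')$ and
$\lambda(r\cdot e\cdot r')$ have the same class in $V$. Let $N$ be the
group of unitriangular matrices. We identify $M_{ij}$, $i<j$, with the
corresponding group of elementary matrices.

Let $U_*$ be the external direct product of the groups
$U^{(a)}\subset C^\times$ over all $a\mid k$. Put
$T=U_*\times U_*\times\langle t\rangle$, a free abelian group of finite
rank. Map $(u,u',t^n)$ to the matrix $\mathrm{diag}(1,u,u',3^n)$, let $T$
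act on $N$ by conjugation on the left, and set
$$
\Gamma=N\rtimes T.
$$
As $N$ is nilpotent of class at most $3$, the derived length of $\Gamma$
is at most $3$.

\begin{lemma}\label{lcs}
The group $\Gamma$ is local, its length is infinite, and
$\gamma_{\omega+\beta}(\Gamma)=2^\beta V$ for all $\beta\geq0$.
\end{lemma}

\begin{proof}
The central series of $N$ by superdiagonals has factors $V$, $W\oplus W$
and $C\oplus E\oplus C$. These are direct sums of $O$-modules or
$C$-modules, on each of which $T$ acts by a homomorphism to $O^\times$ or
$C^\times$. Such a homomorphism sends an element of $\Z[T]$ with
augmentation $\pm1$ into $1+2O$ or $1+\fj$, hence to a unit. Taking
determinants, we see that (ii) applies to each factor. So $\Gamma$ is
local.

Since $\fj^k\subset(2,\xi^{(a)})$ for $a\mid k$, the linearity of
$\lambda$ and $\rho$ shows that both map $\fj^{kn}E$ into $\fj^nW$.
Therefore the unitriangular matrices with first superdiagonal in
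$\fj^{kn}(C\oplus E\oplus C)$ and second superdiagonal in
$\fj^n(W\oplus W)$ form a normal subgroup $N_n$ of $\Gamma$. The group
$N/N_n$ is a finite $2$-group on which $T$ acts through a finite
$2$-group, so $\Gamma/N_n$ is nilpotent. Hence
$\gamma_\omega(\Gamma)\subset\bigcap_nN_n=V$.

Repeated commutation of $M_{24}$ with the elements $3$ and $y$ of the
first factor of $T$ gives
$$
\gamma_{n+1}(\Gamma)\supset(2,\xi^{(k)})^nM_{24}\supset\fj^{kn}M_{24}.
$$
So no finite term lies in $V$, and the length is infinite. Commuting once
more with $1\in M_{12}$ and using density, we get
$V\subset\gamma_{n+2}(\Gamma)$. Thus $\gamma_\omega(\Gamma)=V$. Finally,
$N$ and $U_*\times U_*$ centralize $V$, while $t$ acts on it as $1/3$.
Hence $[V',\Gamma]=2V'$ for every $O$-submodule $V'\subset V$.
\end{proof}

\vspace{.5cm}\noindent{\bf Step 3.} We first remove the corner $V$ from
the presentation of $\Gamma$.

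\begin{lemma}\label{pres}
For any group $\Lambda$, a homomorphism $\Gamma\to\Lambda$ is the same as
a homomorphism $T\to\Lambda$ together with five $T$-equivariant
homomorphisms $X_{ij}:M_{ij}\to\Lambda$, $ij\in\{12,23,34,13,24\}$, such
that
\begin{gather}
[X_{12},X_{34}]=[X_{12},X_{13}]=[X_{23},X_{13}]=1,\label{r1}\\
[X_{23},X_{24}]=[X_{34},X_{24}]=[X_{13},X_{24}]=1\label{r2}
\end{gather}
identically, and
\begin{equation}\label{r3}
\begin{aligned}
{}[X_{12}(r),X_{23}(e)]&=X_{13}(\rho(r\cdot e)),\\
[X_{23}(e),X_{34}(r')]&=X_{24}(\lambda(e\cdot r')).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
These relations hold in $N$, and the five subgroups generate $N$.
Conversely, suppose the $X_{ij}$ are given. Put $f=X_{12}(r)$,
$g=X_{23}(e)$, $h=X_{34}(r')$, $p=[f,g]$ and $q=[g,h]$. Then
$p^h=[f,gq]=[f,q]p$. Since $p$ commutes with $f$ and $q$, we get
$[f,q]=[p,h]$, that is,
\begin{equation}\label{hw}
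[X_{12}(r),X_{24}(\lambda(e\cdot r'))]=
[X_{13}(\rho(r\cdot e)),X_{34}(r')].
\end{equation}
Put $v(w)=[X_{12}(1),X_{24}(w)]$. Applying (\ref{hw}) to elements of
$W\subset E$ gives
$$
[X_{13}(w),X_{34}(r')]=v(w\cdot r'),\qquad
[X_{12}(r),X_{24}(w)]=v(r\cdot w).
$$
By its definition, $v(w)$ commutes with the images of $X_{13}$ and
$X_{34}$. As $v(w)=[X_{13}(w),X_{34}(1)]$, it commutes with the images of
$X_{12}$ and $X_{24}$. Conjugation by $X_{23}(e)$ fixes $X_{24}(w)$, and
multiplies $X_{12}(1)$ by an element commuting with both of them. So it
fixes $v(w)$ as well. It follows that $v$ is additive. By (\ref{hw}) with
$r=r'=1$, it induces a homomorphism $X_{14}:V\to\Lambda$.

All commutator relations between the six groups of elementary matrices
now hold in $\Lambda$. They define $N$, since they bring every word to
the normal form with one factor from each group. The resulting
homomorphism $N\to\Lambda$ is $T$-equivariant on generators, so it
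extends to $\Gamma$.
\end{proof}

Call a homomorphism $\delta:U\to T$ {\it adapted} to a $T$-module $M$ if
$M$, regarded as a $U$-module through $\delta$, is isomorphic to some
$B^n$. Each row of the following table gives a homomorphism
$\delta:U\to U_*\times U_*\subset T$, and the functions by which
$\delta(u)$ multiplies two modules. On $M_{23}$ the action is given on
each $E_j$, and $a=a_j$, $b=b_j$.
$$
\begin{array}{l|l|l}
\text{modules}&\delta(u)&\text{action}\\ \hline
M_{12},\ M_{34}&(u^{-1},u)&u,\ u\\
M_{12},\ M_{13}&(u^{-1},u^{-1})&u,\ u^{(k)}\\
M_{23},\ M_{13}&(1,u^{-1})&u^{(b)},\ u^{(k)}\\
M_{23},\ M_{24}&(u,1)&u^{(a)},\ u^{(k)}\\
M_{34},\ M_{24}&(u,u)&u,\ u^{(k)}\\
M_{13},\ M_{24}&(u,u^{-1})&u^{(k)},\ u^{(k)}\\
M_{12},\ E_j&((u^{(b)})^{-1},(u^{(a)})^{-2})&u^{(b)},\ u^{(ab)}\\
E_j,\ M_{34}&((u^{(b)})^2,u^{(a)})&u^{(ab)},\ u^{(a)}
\end{array}
$$
By Lemma \ref{free}, each $\delta$ is adapted to both modules in its row.

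For each of the five modules fix an adapted $\delta_{ij}$ and an
identification $M_{ij}=B^{n_{ij}}$. Let $\Lambda$ be local. Suppose we
are given a homomorphism $T\to\Lambda$ and homomorphisms
$X_{ij}:M_{ij}\to\Lambda$ which are only $\delta_{ij}(U)$-equivariant. We
claim that the conditions of Lemma \ref{pres} are equivalent to a finite
set of their instances, independent of $\Lambda$ and of the given maps.

First, let $g$ be a generator of $T$. Since $T$ is abelian, both
$m\mapsto gX_{ij}(m)g^{-1}$ and $m\mapsto X_{ij}(gm)$ are
$\delta_{ij}(U)$-equivariant homomorphisms. By the uniqueness in Lemma
\ref{tel}, they coincide if they agree on the basis of $B^{n_{ij}}$. So
finitely many relations give $T$-equivariance. Next, Lemma \ref{comm}
with trivial $Z$ and the first six rows of the table reduce (\ref{r1})
and (\ref{r2}) to finitely many relations. Once these hold, Lemma
\ref{comm} and the last two rows do the same for (\ref{r3}) with
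$e\in E_j$. Here $Z$ is given by the right side of (\ref{r3}). The case
of general $e$ follows by expanding commutators. This proves the claim.

Choose $s\in S$ such that all the module elements occurring in these
finitely many relations lie in the submodules $s^{-1}B_0^{n_{ij}}$. Let
$G$ be the free product of $T$ and the five groups
$s^{-1}B_0^{n_{ij}}\rtimes U\simeq B_0^{n_{ij}}\rtimes U$, modulo the
identifications $u=\delta_{ij}(u)$ in each of them and the finitely many
relations just found. By Lemma \ref{tel}, $G$ is finitely presented. By
Lemma \ref{tel}, the claim and Lemma \ref{pres}, the natural map
$G\to\Gamma$ induces a bijection
$\mathrm{Hom}(\Gamma,\Lambda)\to\mathrm{Hom}(G,\Lambda)$ for every local
$\Lambda$. Since $\Gamma$ is local,
$$
L(G)=\Gamma.
$$

The presentation of $G$ is computable from the system of rules. Indeed,
it is assembled from $\Sigma$ and one fixed presentation of
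$B_0\rtimes U$, using the explicit bases of Lemma \ref{free}. Note also
that, by the choice of $s$, we can make the image of $G$ contain any
given finite subset of the five modules.

\vspace{.5cm}\noindent{\bf Step 4.} Fix distinct odd primes
$\ell_1,\dots,\ell_r$. Choose powers $q_i>1$ of $\ell_i$ with
$q_i\equiv1\pmod{\ell_j}$ for all $j\ne i$. Put $F_i=\sigma_{q_i,0}$, and
let $\pi_i$ be the projection of $R$ onto the summand
$\sigma_{\ell_i,1}(R)$ in (\ref{res}). The next lemma says that $F_i$
behaves as the increment of a register, and $\pi_i$ as a test for zero
which is switched off on some summands.

\begin{lemma}\label{dec}
There are free $\Z_2$-modules $K_J$, $J\subset\{1,\dots,r\}$, and a
decomposition of $\Z_2[F_1,\dots,F_r]$-modules
$$
\widetilde R:=R\otimes_O\Z_2=\bigoplus_J\Z[F_1,\dots,F_r]\otimes_\Z K_J
$$
such that $\pi_i$ acts on $F_1^{n_1}\cdots F_r^{n_r}K_J$ as the identity
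if $i\in J$ and $n_i=0$, and as zero otherwise. The module
$K_{\{1,\dots,r\}}=\pi_1\cdots\pi_r\widetilde R$ has countably infinite
rank.
\end{lemma}

\begin{proof}
For admissible $Q$, let $\widetilde R_Q$ consist of the fractions $P/Q$
with $P\in\Z_2[x]$ and $\deg P<\deg Q$. Taking Taylor coefficients
identifies it with the module of all sequences $f:\mathbb N\to\Z_2$
satisfying the linear recurrence given by $Q$. So $\widetilde R$ is a
countable directed union of finitely generated pure submodules. Hence it
is free, and so are its submodules.

The shift $\tau$ is an automorphism of $\widetilde R_Q$, as $Q$ is
admissible. The map $n\mapsto\tau^n$ extends to a continuous homomorphism
$\widehat\Z=\prod_p\Z_p\to GL(\widetilde R_Q)$. By the formula
$f(n)=(\tau^nf)(0)$ we regard $\widetilde R$ as a translation invariant
module of continuous functions $\widehat\Z\to\Z_2$. The group
$GL(\widetilde R_Q)$ is virtually pro-$2$, so the image of $\Z_{\ell_i}$
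in it is finite. Therefore {\it every $f\in\widetilde R$ is invariant
under translation by $\ell_i^\nu\Z_{\ell_i}$ for some $\nu$}.

In these terms, $(F_if)(n)$ is $f(n/q_i)$ if $n\in q_i\widehat\Z$ and is
zero otherwise. The operator $\pi_i$ is multiplication by the indicator
function of $n\equiv1\pmod{\ell_i}$. Put $(\Delta_if)(n)=f(q_in)$. Let
$(\mu_if)(n)$ be the mean value of $f$ as the $\ell_i$-coordinate runs
over $-1+\ell_i\Z_{\ell_i}$, the other coordinates being those of $n$.
Thus $\mu_if$ is $\ell_i$ times the average of the
$\Z_{\ell_i}$-translates of $\chi f$, where $\chi$ is the indicator
function of $n\equiv-1\pmod{\ell_i}$. This is a finite average with odd
denominator. By (\ref{res}) and translation invariance, $\Delta_i$ and
$\mu_i$ preserve $\widetilde R$.

Put $D_i=\Delta_i(1-\mu_i)$. Since $0,1,-1$ are distinct modulo $\ell_i$,
$$
D_iF_i=1,\qquad D_i\pi_i=0,\qquad \pi_iF_i=0.
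$$
For $j\ne i$, multiplication by $q_j$ is a measure preserving
automorphism of $\Z_{\ell_i}$ which preserves each class modulo $\ell_i$.
Hence each of $F_i,\pi_i,\Delta_i,\mu_i$ commutes with each of
$F_j,\pi_j,\Delta_j,\mu_j$.

Suppose $f$ is invariant under $\ell_i^\nu\Z_{\ell_i}$. If $\nu>0$, then
$D_if$ is invariant under $\ell_i^{\nu-1}\Z_{\ell_i}$. If $\nu=0$, then
$D_if=0$. So $D_i$ is locally nilpotent, and the finite expansion
$f=\sum_{n\geq0}F_i^n(1-F_iD_i)D_i^nf$ gives
$\widetilde R=\bigoplus_nF_i^n\ker D_i$. Applying this for all $i$, we get
$$
\widetilde R=\Z[F_1,\dots,F_r]\otimes K,\qquad K=\bigcap_i\ker D_i.
$$
The commuting idempotents $\pi_i$ preserve $K$. Let $K_J$ be the summand
of $K$ on which $\pi_i=1$ for $i\in J$ and $\pi_i=0$ for $i\notin J$. The
action of $\pi_i$ is then as stated. Finally,
$\pi_1\cdots\pi_rR=\sigma_{\ell_1\cdots\ell_r,1}(R)\simeq R$.
\end{proof}

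We will pass from $\Z_2$ back to $O$ as follows.

\begin{lemma}\label{desc}
Let $V$ be a countable $O$-module such that $V\otimes_O\Z_2$ is the
direct sum of a $2$-group $A'$ and a free $\Z_2$-module. Then $V$ is the
direct sum of $A'$ and a free $O$-module.
\end{lemma}

\begin{proof}
By flatness, the torsion submodule of $V$ is $A'$, and
$(V/A')\otimes\Z_2$ is free. A submodule of finite rank in a free
$\Z_2$-module is finitely generated. By faithful flatness, submodules of
finite rank in $V/A'$ are finitely generated. So $V/A'$ is the union of a
sequence of finitely generated pure submodules, and is free.
\end{proof}

\vspace{.5cm}\noindent{\bf Step 5.} List all words $v_0,v_1,\dots$ in the
generators of $A$, and enumerate all valid equalities $v_i=v_j+v_l$. This
gives a presentation of abelian groups
$$
A=\langle v_0,v_1,\dots\mid
v_{\phi_1(n)}=v_{\phi_2(n)}+v_{\phi_3(n)},\ n\geq0\rangle
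$$
with total recursive functions $\phi_1,\phi_2,\phi_3$.

A register machine has states $1,\dots,m$ and configurations
$(s;n_1,\dots,n_d)$ with $n_i\geq0$. The state $m$ is the halting state.
Every other state $s$ carries exactly one instruction, of one of two
kinds:
\begin{itemize}
\item[(I)] add $1$ to $n_i$ and go to $s'$;
\item[(II)] if $n_i>0$, subtract $1$ from $n_i$ and go to $s'$; if
$n_i=0$, go to $s''$.
\end{itemize}
Every recursive function is computed by such a machine \cite{Minsky}.
Take three programs which share only the halting state, such that for
$p=1,2,3$ the $p$-th program leads from $(p;n,0,\dots,0)$ to
$(m;\phi_p(n),0,\dots,0)$. We let the first program begin by moving its
input to the second register. Namely, state $1$ has an instruction (II)
with $i=1$, $s'=4$, $s''\notin\{1,4\}$, state $4$ has an instruction (I)
with $i=2$, $s'=1$, and no other instruction leads to state $1$ or $4$.

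Apply Step 4 with $r=d+2$. Impose on $W=R^m$ the following relations, for
all $h\in R$:
\begin{align}
&\mathbf e_sh=\mathbf e_{s'}F_ih&&\text{for instructions (I)},
\label{m1}\\
&\mathbf e_sF_ih=\mathbf e_{s'}h,\quad
\mathbf e_s\pi_ih=\mathbf e_{s''}\pi_ih&&\text{for instructions (II)},
\label{m2}\\
&(\mathbf e_1-\mathbf e_2-\mathbf e_3)\pi_2\cdots\pi_dh=0,\label{m3}\\
&\mathbf e_sh=\mathbf e_sF_{d+1}h,\quad
\mathbf e_s(1-\pi_{d+2})h=0&&\text{for all }s.\label{m4}
\end{align}
They amount to a system of rules, because the images of $\pi_i$,
$\pi_2\cdots\pi_d$ and $1-\pi_{d+2}$ are finite sums of modules
$\sigma_{n,i}(R)$. The system is dense. Indeed, by (\ref{m4}) every
$w\in W$ has the same class as $F_{d+1}^n\pi_{d+2}w$. The entries of
$\pi_{d+2}w$ vanish at $0$ and $\infty$, so they lie in $\xi C$. Hence
the entries of $F_{d+1}^n\pi_{d+2}w$ lie in
$\xi^{q^n}C\subset\xi^{q^n-1}R$, where $q=q_{d+1}$.

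By Lemma \ref{dec}, the module $V\otimes\Z_2$ splits according to $J$.
The relations (\ref{m4}) kill the summands with $d+2\notin J$. In the
other summands they set $F_{d+1}=1$ and $F_{d+2}=0$. Thus
$$
V\otimes_O\Z_2=\bigoplus_{J\ni d+2}A_J\otimes_\Z K_J,
$$
where $A_J$ is the abelian group generated by all configurations, with
two kinds of relations. First, (\ref{m1}) and (\ref{m2}) identify each
configuration with its successor, except that an instruction (II) with
$n_i=0$ and $i\notin J$ gives no successor. Second, if
$\{2,\dots,d\}\subset J$, then (\ref{m3}) gives
\begin{equation}\label{sum}
(1;n,0,\dots,0)=(2;n,0,\dots,0)+(3;n,0,\dots,0),\qquad n\geq0.
\end{equation}
The relations of the first kind leave a free abelian group on equivalence
classes of configurations. The machine is deterministic, so each class
contains at most one configuration without a successor. There are three
cases.

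If $\{2,\dots,d\}\not\subset J$, there are no further relations, and
$A_J$ is free.

Suppose $\{2,\dots,d\}\subset J$ and $1\notin J$. Then $(1;n,0,\dots,0)$
is equivalent to $(1;0,n,0,\dots,0)$, which has no successor. So the
classes on the left of (\ref{sum}) are pairwise distinct. They contain
only configurations with states $1$ and $4$, and therefore never occur on
the right. The relations (\ref{sum}) just eliminate these generators, and
$A_J$ is free.

Suppose $\{1,\dots,d\}\subset J$. The configurations
$v_n=(m;n,0,\dots,0)$ lie in distinct classes, and (\ref{sum}) becomes
$v_{\phi_1(n)}=v_{\phi_2(n)}+v_{\phi_3(n)}$. So $A_J$ is the direct sum
of $A$ and a free abelian group.

Hence $V\otimes\Z_2$ is the direct sum of $\bigoplus_{\mathbb N}A$ and a
free module. Theorem \ref{real} now follows from Lemma \ref{desc}, Lemma
\ref{lcs} and Step 3.\qed

\section{Proof of theorem \ref{main}}
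We prove the restrictions on the length, then construct the finitely
presented examples, and then the finitely generated ones.

\vspace{.5cm}\noindent{\bf Step 1.} Let $G$ be finitely generated.
Nilpotent groups are local, so $G/\gamma_n(G)=L(G)/\gamma_n(L(G))$ for
finite $n$. If $L(G)$ has finite length $n$, then
$\gamma_n(G)=[\gamma_n(G),G]$. This subgroup is the normal closure of a
finite set, so (iii) gives $L(G)=G/\gamma_n(G)$. Thus a localization of
finite length is nilpotent.

Add to the language of groups operation symbols for the solutions of the
systems in (i), as functions of their coefficients. Local groups become a
recursively axiomatized quasivariety, and by uniqueness all homomorphisms
between them preserve the new operations. So $L(G)$ is the algebra of
this quasivariety given by a presentation of $G$. In particular it is
countable, and has countable length.

Now let $G$ be finitely presented. Then equality of terms in $L(G)$ is
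recursively enumerable, uniformly in the presentation. For finite sets of
terms, write $\Phi\succ\Phi'$ if every element of $\Phi$ is equal in
$L(G)$ to a product of elements $[h,g]^{\pm1}$ with $h\in\Phi'$,
$g\in L(G)$. This relation is recursively enumerable. For a term $g$, let
$\mathcal T_g$ be the tree of finite chains
$\{g\}\succ\Phi_1\succ\dots\succ\Phi_n$.

If $\Phi\subset\gamma_{\alpha+1}(L(G))$, then $\Phi\succ\Phi'$ for some
$\Phi'\subset\gamma_\alpha(L(G))$. So $\mathcal T_g$ has an infinite path
when $g\in\gamma_\infty(L(G))$. Conversely, the normal closure $K$ of the
sets on an infinite path satisfies $K=[K,L(G)]$, and hence lies in
$\gamma_\infty(L(G))$. Thus
\begin{equation}\label{wf}
g\notin\gamma_\infty(L(G))\iff\mathcal T_g\text{ is well-founded}.
\end{equation}
By induction on $\beta$, a vertex of a well-founded $\mathcal T_g$ whose
last set lies in $\gamma_{1+\beta}(L(G))$ has rank at least $\beta$.

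By Spector's boundedness theorem \cite{Sacks}, an arithmetical
well-founded tree has recursive rank. So each
$g\notin\gamma_\infty(L(G))$ lies outside $\gamma_\alpha(L(G))$ for some
recursive $\alpha$, and the length is at most $\CK$. If
$\gamma_\infty(L(G))=1$, join the trees $\mathcal T_g$ for all terms
$g\ne1$ under a new root. The result is again arithmetical and
well-founded, so the length is recursive.

\vspace{.5cm}\noindent{\bf Step 2.} Call the least $\beta$ with
$2^\beta V=2^{\beta+1}V$ the {\it $2$-length} of $V$, and call $V$ {\it
reduced} if this last term is zero. By Steps 2 and 3 of Section 2, a
dense system whose module has $2$-length $\beta$ gives a finitely
presented $G$ with $L(G)$ of length $\omega+\beta$. The group $L(G)$ is
transfinitely nilpotent exactly when the module is reduced. Modules of
dense systems are closed under finite direct sums.

Consider two systems with $m=1$. The first is $h=F_1h$,
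$(1-\pi_2)h=0$, with $r=2$. It is dense for the same reason as
(\ref{m4}). Its module $V_0$ satisfies
$V_0\otimes\Z_2=K_{\{2\}}\oplus K_{\{1,2\}}$, so $V_0$ is free and
nonzero by Lemma \ref{desc}. Adding the rule $2^\beta h=0$ gives reduced
modules of every finite $2$-length $\beta\geq0$.

The second system is $h=2F_1h$, with $r=1$. Its module $V_1$ satisfies
$V_1=2V_1$, so the system is dense. Also
$V_1\otimes\Z_2=\Z[1/2]\otimes(K_\emptyset\oplus K_{\{1\}})$. Hence $V_1$
is a nonzero vector space over $\mathbb Q$.

For infinite $\beta$ we use the groups of Crawley and Hales \cite{CH}.
Given a rooted tree $\mathcal T$, let $A(\mathcal T)$ be the abelian
$2$-group generated by its vertices, where the root is zero and twice any
other vertex is its parent. A finite tree with $n$ non-root vertices
gives a group of order $2^n$. It follows that each element of
$A(\mathcal T)$ is uniquely a sum of distinct non-root vertices. By
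induction, $2^\beta A(\mathcal T)$ consists of the sums of distinct
non-root vertices of rank at least $\beta$, where vertices on infinite
paths have rank $\infty$.

The tree of descending sequences in a recursive well-ordering of type
$\beta$ thus gives a recursively presented reduced group of $2$-length
$\beta$. Since $2^\omega$ of a free $O$-module is zero, for
$\beta\geq\omega$ the module of Theorem \ref{real} is also reduced of
$2$-length $\beta$. Together with finitely generated nilpotent groups,
which give the finite lengths, this proves (b). Adding $V_1$ to these
modules gives the examples in (a) for $\omega\le\alpha<\CK$.

Finally, join all recursively enumerable trees under a new root. The
resulting tree $\mathcal T$ is recursively enumerable and has non-root
vertices of every recursive rank. For $A=A(\mathcal T)$, Theorem
\ref{real} gives a localization of length at least $\CK$. By Step 1, its
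length is exactly $\CK$ and it is not transfinitely nilpotent. This
proves (a).

\vspace{.5cm}\noindent{\bf Step 3.} Let $G\to\Gamma$ correspond to the
system with module $V_0$, with $k=q_1\ell_2$. Put $h=x/(1-x^k)$ and
$M=\Z[\xi^{(k)}]h\subset\pi_1\pi_2R$. We may assume that the image of $G$
contains $1\in M_{12}$ and $h\in M_{24}$. It also contains $T$, and hence
the image of $M$ in $V_0$. The basis $(\xi^{(k)})^nh$ of $M$ is
independent modulo $2R$, and $\pi_1\pi_2\widetilde R=K_{\{1,2\}}$ maps
isomorphically onto a summand of $V_0\otimes\Z_2$. So $M$ embeds in
$V_0$, and $M/2M$ embeds in $V_0/2V_0$.

Fix a basis of $V_0$. The elements of $M$ on which finitely many given
coordinates vanish form a nonzero pure subgroup of $M$. So we can choose
successively $v_1,v_2,\ldots\in M\setminus2V_0$ with disjoint supports.
Then $\bigoplus Ov_n$ is a direct summand of $V_0$.

Let $A$ be any countable abelian $2$-group. Choose a subgroup
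$Y\subset\bigoplus\Z v_n$ with quotient $A$. Then $V_0/OY$ is the direct
sum of $A$ and a free $O$-module. Let $G'$ be the quotient of $G$ by the
normal closure of a set of lifts of the elements of $Y$.

A homomorphism from $\Gamma$ to a local group which kills $Y$ also kills
$OY$. Indeed, the image $v$ of an element of $OY$ has odd order and
satisfies $v^t=v^3$, so $v=1$ by (iii). The proof of Lemma \ref{lcs}
applies to $\Gamma/OY$ with $V_0/OY$ in place of $V$. Hence
$L(G')=\Gamma/OY$ and $\gamma_{\omega+\beta}(L(G'))=2^\beta(V_0/OY)$.
Taking $A=A(\mathcal T)$ and $A=A(\mathcal T)\oplus C_{2^\infty}$ for
countable well-founded trees $\mathcal T$, we obtain both kinds of
examples for all countable $\alpha\geq\omega+\omega$. Smaller ordinals
are covered by (a) and (b). This proves (c).\qed

\section{Proof of theorem \ref{more}}
(a) By (\ref{wf}), $L(G)$ is transfinitely nilpotent if and only if, for
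every term $g$, either $g=1$ or $\mathcal T_g$ is well-founded. This is a
$\Pi^1_1$ condition. Conversely, well-foundedness of primitive recursive
trees is $\Pi^1_1$-complete \cite{Sacks}. From such a tree $\mathcal T$
we compute the group $G$ of Theorem \ref{real} for $A(\mathcal T)$. Then
$L(G)$ is transfinitely nilpotent if and only if $A(\mathcal T)$ is
reduced, that is, if and only if $\mathcal T$ is well-founded.

(b) A group is {\it PTFA} if it has a finite normal series with
torsion-free abelian factors. For such a group $Q$, the ring $\Z[Q]$ has
an Ore field of fractions $\mathcal K$, and every square matrix over
$\Z[Q]$ with invertible augmentation is invertible over $\mathcal K$
\cite{Strebel}, \cite{COT}. By (ii), if $Q$ is local and PTFA, then so is
$\mathcal K\rtimes Q$.

Let $\Gamma=L(G_1)$ correspond to the system with module $V_1$. This
group is local and PTFA. Put $P=\Gamma*\langle c\rangle$ with $c$ of
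infinite order, and $G=G_1*\langle c\rangle$. Then $L(G)=L(P)$. We show
that $P$ embeds in $L(P)$ by iterating the Magnus embedding.

Let $\phi:P\to Q$ be a homomorphism to a local PTFA group which is
injective on $\Gamma$. Its kernel $K$ acts freely on the Bass-Serre tree
with vertex set $P/\Gamma$ and edge set $P$. So $K$ is the fundamental
group of a graph with edge set $\phi(P)$. Define
$\phi':P\to\mathcal K\rtimes Q$ by $c\mapsto(1,\phi(c))$ and
$g\mapsto(0,\phi(g))$ for $g\in\Gamma$. On $K$, the first coordinate of
$\phi'$ sends a loop to its $1$-cycle in $\Z[\phi(P)]\subset\mathcal K$.
Hence $\ker\phi'=[K,K]$.

Start with a retraction $P\to\Gamma$ and iterate. The kernels form the
derived series of a free group, so their intersection is trivial. Thus
$P\subset L(G)$. Since $V_1=[V_1,\Gamma]$, the normal subgroup
$\gamma_\infty(L(G))$ contains $V_1$. It therefore contains the free
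product $V_1*V_1^c$, and so a free group of rank two.\qed

\end{document}
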